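\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{defn}{Definition}
\newtheorem{obs}{Observation}
\newcommand{\E}{\mathrm{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}

\title{Stable Matching: Exact Losses and Unique Partners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Lee's model of a matching market, an agent's utility for a partner combines the partner's public rating with a private score. Agarwal and Cole proved that, with high probability, every stable matching gives all but the lowest rated agents a utility within $O((\ln n/n)^{1/3})$ of a simple benchmark. This leaves two questions:
\begin{itemize}
\item Exactly how large are the losses?
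\item Do the stable matchings give just similar utilities, or the same partners?
\end{itemize}
For linear utilities we find the sharp constants for both the loss and the range of excluded agents, as well as the limiting distribution of the losses. We then show that the expected number of agents with more than one stable partner is $\Theta(n^{2/3})$, and that it is $\Theta(n^{1/3})$ once the lowest $O(n^{-1/3}\ln n)$ fraction of the agents is set aside. This settles a question of Agarwal and Cole for linear utilities, and proves their more general conjecture for utilities with continuous, positive partial derivatives.
\end{abstract}

\section{Introduction}

A doctor entering a residency match would like to know roughly where she will be placed, since this tells her where to apply. She might also wonder whether her placement depends on which stable matching the clearinghouse selects. In the data of Roth and Peranson~\cite{RP} it rarely does. Yet with $n$ agents on each side and complete, uniformly random preference lists, a typical agent has $\Theta(\ln n)$ stable partners~\cite{KMP,Pit}.

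Lee~\cite{Lee} proposed a model in which preferences are correlated. In its simplest form, the \emph{linear separable model}, a woman's utility for a man is $\lambda$ times his public rating plus $1-\lambda$ times her private score for him, and vice versa. An agent's benchmark is the utility of a partner of equal public rank with a perfect score. The agent's \emph{loss} is the benchmark minus the utility obtained.

The main theorem of Agarwal and Cole~\cite{AC} is stated for $\lambda=\frac12$. With probability $1-n^{-c}$, in every stable matching, all losses are at most $\overline L=(16(c+2)\ln n/n)^{1/3}$, except for agents rated below about $\frac32\overline L$. They extend this to utilities with bounded derivatives. They also show that, with probability at least $\frac14n^{-1/8}$, no perfect matching meets the corresponding bound with $\frac18(\ln n/n)^{1/3}$ in place of $\overline L$. In their simulations most agents had a single stable partner. They asked whether this can be proved in the linear separable model, and conjectured that it holds whenever the derivatives are bounded.

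Our results are as follows.
\begin{enumerate}
\item We give a non-asymptotic bound on the probability that a given agent has a large loss. It holds for all increasing continuous utility functions and for agents of every rank.
\item In the linear separable model, the largest loss outside the bottom of the market is $(1+o(1))(6\lambda(1-\lambda)^2\ln n/n)^{1/3}$. For $\lambda=\frac12$, the factor $16(c+2)$ above can be replaced by anything larger than $\frac34(c+1)$. We also find the exact tradeoff between the loss and the range of excluded agents.
\item In the same model, the rescaled losses converge in distribution, in every stable matching, to the solution of the M\'ezard--Parisi equation in pseudo-dimension $3$.
\item For smooth utilities, almost every agent has the same partner in all stable matchings. We determine the order of the number of exceptions, both in the whole market and away from its bottom.
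\end{enumerate}
The last result is the principal one. It does not cover utilities whose derivatives are bounded but are discontinuous or vanish; for those the conjecture remains open.

\paragraph*{Other related work}
Near uniqueness is known for short lists~\cite{IM} and for uniform preferences with unequal sides~\cite{AKL}. Gimbert, Mathieu and Mauras~\cite{GMM} prove it when the men's lists are uniform and the odds that a woman reverses two men decay exponentially with their distance in a common ranking. None of these results applies here: our market is balanced, the lists are complete, and both sides are correlated. Mallows preferences are studied in~\cite{HLM,Wang}. Cole and Jangir~\cite{CJ} extend the method of~\cite{AC} to markets with a bounded number of interviews.

We build on several earlier ideas. From~\cite{AC} we take the observation that a surplus of women forces proposals to a given man; a supermartingale replaces their analysis of the computation tree. Finding further stable partners by rejection chains goes back to~\cite{MW,KMP}, and underlies~\cite{IM,AKL}. Fixed point equations related to our~\eqref{eq:FG} appear in the large market models of Menzel~\cite{Men} and Arnosti~\cite{Arn}. To identify the limit law we use a theorem of Salez~\cite{Sal} and adapt his sliding argument.

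\paragraph*{Roadmap}
Section~\ref{sec:prelim} sets up the model and Section~\ref{sec:results} states the theorems. Section~\ref{sec:loss} bounds the losses. Section~\ref{sec:local} describes the local structure of a run of deferred acceptance, and Section~\ref{sec:unique} uses it to prove near uniqueness. The lower bounds are in Section~\ref{sec:lower} and open problems in Section~\ref{sec:disc}. Two proofs are deferred to the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Model and the Deferred Acceptance (DA) Algorithm}

There are $n$ men and $n$ women. The ratings $r_m,r_w$ and the scores $s_m(w),s_w(m)$ are independent and uniform on $[0,1]$. Man $m$ has utility $U(r_w,s_m(w))$ for woman $w$, and she has utility $V(r_m,s_w(m))$ for him, where $U$ and $V$ are continuous and strictly increasing. In the linear separable model both equal $\lambda r+(1-\lambda)s$, with $0<\lambda<1$ fixed.

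We number each side in decreasing order of rating and call $m_i$ and $w_i$ \emph{aligned}. If $m_i$ obtains utility $z$, his loss is $U(r_{w_i},1)-z$; a woman's loss is defined symmetrically. A matching is \emph{stable} if no man and woman prefer each other to their partners.

\begin{defn}[Smooth model]
The model is \emph{smooth} if, on some strip $[0,1]\times[s_0,1]$ with $s_0<1$, the functions $U$ and $V$ are continuously differentiable with positive partial derivatives.
\end{defn}

The linear separable model is smooth. We use the following standard facts~\cite{GS,RS}, which also hold with unequal sides and incomplete lists.

\begin{obs}\label{obs:DA}
\begin{enumerate}
\item Woman-proposing DA outputs the stable matching that is best for every woman and worst for every man.
\item The set of proposals it makes does not depend on the order of events, even if rejections are postponed. This set can only grow if women are added or men truncate their lists.
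\item The same agents are matched in all stable matchings.
\end{enumerate}
\end{obs}

We condition on the ratings and run DA continuously. Each woman has a \emph{level} $q_w$, which starts at the top of the utility scale. One free woman at a time lowers her level. When it reaches her utility for a man she proposes to him, and only then are their two scores revealed. A woman rejected by everyone has level $-\infty$.

Let $\phi$ be the probability that a woman's utility for $m$ is at least the active woman's level. If she has not yet tried $m$, she proposes to him with hazard $d\phi/(1-\phi)$, and his score for her is a fresh draw. For a set $B$ of possible proposals to $m$, let $\Gamma_m(B)$ be the hazard accumulated so far for proposals in $B$. It is continuous, and
\begin{equation}\label{eq:Z}
Z_m(B)=\one\{m\text{ has received no proposal in }B\}\cdot e^{\Gamma_m(B)}
\end{equation}
is a martingale starting at $1$, provided it is stopped while $\Gamma_m(B)$ is bounded. Proposals are never simultaneous, so the martingales of different men are orthogonal.

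\subsection{Useful Notation}

This subsection concerns the smooth model. The letters $c$ and $C$ denote positive constants that depend only on $U,V$ and may change from line to line. We write $t_+=\max\{t,0\}$, and ``w.h.p.'' means with probability tending to $1$.

Let $T=n^{1/3}$ and $N=n^{2/3}$. The \emph{heights} of the agents are $x_w=Tr_w$ and $y_m=Tr_m$. By the Dvoretzky--Kiefer--Wolfowitz inequality, except with probability $n^{-\omega(1)}$, every interval $J\subseteq[0,T]$ contains $N(|J|\pm2n^{-1/6}\ln n)$ agents of each side, and aligned agents have heights within $o(1)$. We assume this throughout. It has the following consequence.
\begin{itemize}
\item[(C)] Let $0\le s\le s'\le T$. In any matching, on either side, at least $N(s'-s-o(1))$ agents above height $s$ lack a partner above height $s'$.
\end{itemize}
This survives the deletion of $O(1)$ agents. It also survives the deletion of all women of height at most $1$, provided $s\ge1$ when we are counting women.

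We measure utilities in units of height. Extend $U(\cdot,1)$ and $V(\cdot,1)$ linearly to negative ratings, and define the \emph{values} $u_{mw}\le x_w$ and $v_{mw}\le y_m$ by
\[U(u_{mw}/T,1)=U(r_w,s_m(w)),\qquad V(v_{mw}/T,1)=V(r_m,s_w(m)).\]
Levels are measured in the same units. Let $\alpha=U_r/U_s$ and $\beta=V_r/V_s$, both evaluated at $(r,1)$, and let $\gamma(r)=\alpha(r)\beta(r)$. Differentiating gives the following, uniformly over all pairs.
\begin{itemize}
\item[(D)] The density of $u_{mw}$ lies between $c/T$ and $C/T$ on $[x_w-cT,x_w]$, and equals $(\alpha(r_w)+o(1))/T$ on $[x_w-3n^{1/4},x_w]$. The same holds for $v_{mw}$, with $y_m$ and $\beta(r_m)$.
\end{itemize}

A man's \emph{threshold} $p_m$ is the value of the proposal he holds. If he holds none, it is his reservation value, which by default is $-\infty$. In a matching, $p_m$ and $q_w$ denote the values obtained.

\section{The Main Theorems}\label{sec:results}

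\begin{theorem}\label{thm:tail}
Let $U,V$ be continuous and strictly increasing. Fix the ratings, a rank $i$, and a utility $z$. For $s$ uniform on $[0,1]$, let
\[\theta_j=\Pr[U(r_{w_j},s)\ge z],\qquad \phi_j=\Pr[V(r_{m_i},s)\ge V(r_{m_j},1)],\]
and let $\kappa$ be the largest $\phi_j$ with $\theta_j>0$ (or $0$ if there is none). The probability that some stable matching gives $m_i$ utility less than $z$ is at most $\exp\big(-\sum_j\theta_j\phi_j/(1+\kappa)\big)$.
\end{theorem}

Up to the factor $1+\kappa$, this is the bound one would get if each woman independently made every proposal that beats her benchmark. To state its consequence for the linear separable model, let
\[\ell_n=\Big(\frac{6\lambda(1-\lambda)^2}{n}\Big)^{1/3},\qquad L^*=\ell_n(\ln n)^{1/3},\qquad \psi(a,b)=3as^2-2s^3\ \text{ with }s=\min\{a,b\}.\]

\begin{theorem}\label{thm:sharp}
In the linear separable model, fix $a,b>0$. Let $\mathcal E$ be the event that, in every stable matching, every agent whose aligned agent is rated at least $bL^*/\lambda$ has loss at most $aL^*$. Then
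\[\Pr[\mathcal E\text{ fails}]\le n^{1-a^3+o(1)}+n^{2/3-\psi(a,b)+o(1)}.\]
In particular, $\mathcal E$ holds w.h.p.\ if $a>1$ and $\psi(a,b)>\frac23$. If $a<1$ or $\psi(a,b)<\frac23$, then $\mathcal E$ fails w.h.p.
\end{theorem}

As $a$ decreases to $1$, the critical value of $b$ tends to $0.613\ldots$. Most losses are smaller than $L^*$ by a factor of order $(\ln n)^{1/3}$.

\begin{theorem}\label{thm:law}
In the linear separable model, the empirical distribution of the losses divided by $\ell_n$ converges weakly, in probability and uniformly over all stable matchings, to the distribution whose tail $f$ solves
\begin{equation}\label{eq:MP}
f(t)=\exp\Big(-3\int_{-t}^\infty(t+s)^2f(s)\,ds\Big).
\end{equation}
\end{theorem}

By~\cite[Theorem~1]{Sal}, equation~\eqref{eq:MP} has exactly one solution $f:\mathbb R\to[0,1]$.

\begin{theorem}\label{thm:unique}
In the smooth model, let $Q(r)$ be the number of agents with rating in $[r,r+n^{-1/3}]$ who have more than one stable partner. For large $n$:
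\begin{enumerate}
\item[(i)] $\E\,Q(r)\le C\big(1+n^{2/3}\exp(-crn^{1/3})\big)$ for every $r\in[0,1]$;
\item[(ii)] $\E\,Q(r)\ge c$ whenever $n^{-1/3}\ln n\le r\le1-n^{-1/3}$;
\item[(iii)] $Q(0)\ge cn^{2/3}$ w.h.p.
\end{enumerate}
Hence the expected number of agents with more than one stable partner is $\Theta(n^{2/3})$. Among the agents rated at least $Cn^{-1/3}\ln n$, it is $\Theta(n^{1/3})$.
\end{theorem}

\section{Upper Bounds on the Losses}\label{sec:loss}

A man can do badly only if the women pass through many levels without making him a good proposal. Our key lemma says that this is unlikely, however the women's descents depend on one another. It holds for all $U,V$, with unequal sides and reservation values, and with the roles of the sexes exchanged.

\begin{lemma}\label{lem:key}
Let $M'$ be a set of men, with a utility $z_m$ for each $m\in M'$, and let $0<\kappa\le1$. Call a proposal to $m\in M'$ \emph{satisfying} if it gives him utility at least $z_m$. Let $\theta_{mw}$ be the probability that $w$'s proposal would be satisfying. Let $\phi_m(q)$ be the minimum of $\kappa$ and the probability that a woman's utility for $m$ is at least $q$. Put
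\[\Lambda=\sum_{m\in M'}\sum_w\theta_{mw}\,\phi_m(q_w).\]
The probability that $\Lambda$ reaches $h$ while no satisfying proposal has been made is at most $e^{-h/(1+\kappa)}$.
\end{lemma}

\begin{proof}
Fix a pair $(m,w)$ and write $\theta=\theta_{mw}$, $\phi=\phi_m(q_w)$ and $b=\theta/(1+\kappa)$. Let $\zeta_{mw}=e^{b\phi}$ until $w$ proposes to $m$. From then on, let $\zeta_{mw}$ be $0$ if the proposal was satisfying and $e^{b\kappa}$ if it was not.

Before the proposal, and while $\phi<\kappa$, the relative drift of $\zeta_{mw}$ per unit of $\phi$ is
\[b+\frac{(1-\theta)e^{b(\kappa-\phi)}-1}{1-\phi}.\]
This is at most $0$, because $(1-\theta)e^{b\kappa}\le(1-b)(1-b\kappa)e^{b\kappa}\le1-b$. Once $\phi=\kappa$, the process $\zeta_{mw}$ can only decrease. So it is a bounded supermartingale.

These processes have finite variation and no common jumps, so their product is a nonnegative supermartingale starting at $1$. Until a satisfying proposal is made, the product is at least $e^{\Lambda/(1+\kappa)}$. The maximal inequality completes the proof.
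\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
We may assume $\kappa>0$. Apply Lemma~\ref{lem:key} with $M'=\{m_i\}$. If some stable matching gives $m_i$ utility less than $z$, he receives no satisfying proposal in woman-proposing DA. At the end of the run, the woman matched to $m_j$ has level at most $V(r_{m_j},1)$, so $\phi_{m_i}(q_w)\ge\min\{\kappa,\phi_j\}$ for her. Now $\theta_j$ is nonincreasing in $j$ and $\phi_j$ is nondecreasing. By the rearrangement inequality,
\[\Lambda\ge\sum_j\theta_j\min\{\kappa,\phi_j\}=\sum_j\theta_j\phi_j.\qedhere\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:sharp}]
Here $\gamma=\lambda^2/(1-\lambda)^2$. Consider a man of height $y\ge1$ and the value $y-t$, where $1\le t\le\ln n$. By (D), Theorem~\ref{thm:tail} applies with $\kappa=o(1)$ and $\sum_j\theta_j\phi_j=(\gamma+o(1))I(t,y)$, where
\[I(t,y)=\int_0^\infty(x-y+t)_+(y-x)_+\,dx=\frac{ts^2}2-\frac{s^3}3,\qquad s=\min\{t,y\}.\]
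Let $t_0=TL^*/\lambda=(6\ln n/\gamma)^{1/3}$, so that $\gamma I(at_0,bt_0)=\psi(a,b)\ln n$. A loss of $aL^*$ corresponds to the value $y-at_0+o(1)$, and $\mathcal E$ concerns the heights $y\ge bt_0+o(1)$.

Each man with $y\ge at_0$ therefore violates the bound with probability at most $n^{-a^3+o(1)}$. The other men concerned number at most $n^{2/3+o(1)}$, and each violates it with probability at most $n^{-\psi(a,b)+o(1)}$. The women are symmetric, and a union bound gives the result.
\end{proof}

From now on the model is smooth. We will need to know that few agents in any range of heights do badly.

\begin{defn}[Tame]
The \emph{shortfalls} of a man and a woman are $X_m=(y_m-\max\{p_m,1\})_+$ and $Y_w=(x_w-\max\{q_w,0\})_+$. A matching, or a state of DA, is \emph{tame} if, for every unit interval of heights and every $t\ge0$, at most $C_0Ne^{-c_0t^3}$ agents of each side in that interval have shortfall at least $t$.
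\end{defn}

In a tame state every shortfall is at most $t_{\max}=O((\ln n)^{1/3})$. A \emph{modified market} is obtained by any of the following changes: deleting up to two agents from each side, deleting all women of height at most $1$, and giving every man reservation value $1$.

\begin{lemma}\label{lem:tame}
For suitable constants $c_0,C_0$, all stable matchings of a given modified market are tame with probability at least $1-n^{-5}$.
\end{lemma}

\begin{proof}
For the men it suffices to consider woman-proposing DA. Fix an integer $t$ with $3\le t\le\ln n$, and fix $j$ men above height $t+1$; lower men cannot have shortfall exceeding $t$. Apply Lemma~\ref{lem:key} with $z_m=y_m-t$ and $\kappa=1$. By (C), at least $Nt/4$ women above height $z_m+t/3$ finish with level at most $z_m+2t/3$. By (D), each contributes at least $ct^2/N$ to the sum for $m$. So all $j$ men have shortfall exceeding $t$ with probability at most $e^{-cjt^3}$.

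Taking $j=1$ shows that, with probability $1-n^{-6}$, no shortfall exceeds some integer $t_1=O((\ln n)^{1/3})$. For $t\le t_1$, a given unit interval contains $j$ such men with probability at most $(2eNe^{-ct^3}/j)^j$. This is at most $e^{-\ln^2n}$ when $j\ge\max\{15Ne^{-ct^3},\ln^2n\}$. Now take a union bound over $t$ and the intervals with integer endpoints, and choose $c_0$ small enough that $Ne^{-c_0t_1^3}\ge\ln^2n$.

For the women, argue in the same way with man-proposing DA and $z_w=x_w-t>0$. An unmatched man finishes with level at most $1<z_w+2t/3$, so he is counted.
\end{proof}

The \emph{span} of a matched pair $(m,w)$ with $x_w>1$ is $S=\max\{X_m,Y_w\}$. Since $p_m\le x_w$ and $q_w\le y_m$,
\begin{equation}\label{eq:span}
|x_w-y_m|\le S,\qquad |y_m-\max\{p_m,1\}|\le S,\qquad |x_w-\max\{q_w,0\}|\le S.
\end{equation}
One member of a pair of span $S$ has shortfall $S$, and the other is within height $S$ of that member. So in a tame state, for every unit interval $J$,
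\begin{equation}\label{eq:spantail}
\#\{\text{pairs with a member in }J\text{ and span at least }t\}\le CNe^{-ct^3}.
\end{equation}

\section{The Local Structure of a Run of DA}\label{sec:local}

Here is the plan for Theorem~\ref{thm:unique}(i). Suppose a man dismisses his partner. She proposes until she displaces another woman, who does the same, and so on. He has a better stable partner only if this chain brings him a better proposal, and each nearby step does so with probability $O(1/N)$. So it suffices to show that the chain leaves his neighborhood quickly and seldom returns. In this section we show that the matched pairs look locally translation invariant at all times. In the next we deduce that the chain drifts downward.

The bottom of a balanced market needs care, because chains can be very long there. We therefore use a run in two stages, defined for a fixed man $m^\circ$.

\smallskip\noindent
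\emph{Stage 1.} Delete the women of height at most $1$ and run DA. Let $p^\circ$ be the final threshold of $m^\circ$. This stage does not depend on the choice of $m^\circ$.

\smallskip\noindent
\emph{Stage 2} (run only if $p^\circ>2$). Man $m^\circ$ dismisses his partner and takes reservation value $p^\circ$. Every other man takes reservation value $1$, and dismisses his partner if she is below it. DA continues, and we stop it if $m^\circ$ accepts a proposal.

\smallskip
In a \emph{step} of Stage 2, a free woman descends until she is accepted or exhausts her list. If this frees another woman, that woman takes the next step.

\begin{lemma}\label{lem:reduce}
If $p^\circ>2$ and $m^\circ$ accepts nobody in Stage 2, then his Stage 1 partner is his only stable partner in the original market.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:DA}, each of his stable partners has value at least $p^\circ$. Suppose one of them, $w$, has a larger value; then $x_w>1$. If $m^\circ$ lists only $w$, a stable matching that pairs them remains stable. So DA on that market matches $m^\circ$, and hence $w$ proposes to him.

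She still does so if $m^\circ$ lists nobody and the other men have reservation value $1$. In this last market the women of height at most $1$ have no effect. Stages 1 and 2 form a complete run of DA on the remaining agents, with some rejections postponed. So $w$ proposes to $m^\circ$ in one of the stages, and he would have accepted her. This contradicts either the definition of $p^\circ$ or the hypothesis.
\end{proof}

Call a woman \emph{exceptional} if $1<x_w<1+n^{-1/5}$. We describe a proposal to $m$ by the triple $(u_{mw},x_w,v_{mw})$. Shifting a set by $z$ means adding $z$ to every coordinate.

\begin{defn}[Typical]
A state of Stage 2, or the final state of Stage 1, together with its history, is \emph{$k$-typical} if the following hold.
\begin{itemize}
\item[(T1)] This state and the outcome of Stage 1 are tame.
\item[(T2)] Every non-exceptional woman has $q_w\ge x_w-n^{1/4}$. Among her proposals, call those with $|x_w-y_m|\le\ln n$ \emph{close}. No agent has taken part in more than $Nn^{-1/20}$ close proposals.
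\item[(T3)] Exceptional women have been accepted at most $Nn^{-1/40}$ times in Stage 2.
\item[(T4)] Let $z\in[0,T]$ be an integer, and let the interval $J\subseteq[-k,k]$ and the set $B\subseteq[-k,k]^3$ be unions of cells of the grid of mesh $2^{-k}$. Then $\big|\sum_{y_m\in J+z}(Z_m(B+z)-1)\big|\le N^{3/4}$.
\end{itemize}
\end{defn}

\begin{lemma}\label{lem:typical}
For fixed $k$ and large $n$, all these states are $k$-typical with probability at least $1-n^{-3}$.
\end{lemma}

The proof is in the appendix. The next lemma is deterministic.

\begin{lemma}\label{lem:limit}
Take a sequence of $k_n$-typical states and integers $z_n$, where $n$, $k_n$, $z_n$ and $T-z_n$ all tend to infinity. Let $\pi_n$ put mass $1/N$ at $(u_{mw},y_m,x_w,v_{mw})-z_n$ for each currently matched pair. Along a subsequence, $\gamma(z_n/T)$ converges to a constant $\gamma$, and $\pi_n$ converges vaguely to a measure $\pi$ with density
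\[\gamma\,F(u,y)\,G(x,v)\,\one\{u<x,\ v<y\}.\]
The $y$-marginal and $x$-marginal of $\pi$ are Lebesgue measure. The functions $F(\cdot,y)$ and $G(x,\cdot)$ are the distribution functions of $u$ given $y$ and of $v$ given $x$. They satisfy $F=e^{-H}$ and $G=e^{-K}$, where
\begin{equation}\label{eq:FG}
H(u,y)=\gamma\iint_{a,b>0}a\,G(u+a,y-b)\,da\,db,\qquad K(x,v)=\gamma\iint_{a,b>0}b\,F(x-a,v+b)\,da\,db.
\end{equation}
Moreover, $F$ depends only on $y-u$ and $G$ depends only on $x-v$.
\end{lemma}

\begin{proof}
\emph{The marginals.} Only $o(N)$ agents within a bounded distance of $z_n$ are unmatched. Indeed, such a man, other than $m^\circ$, has shortfall $z_n-O(1)$. Such a woman, with at most two exceptions, was dismissed at the start of Stage 2 from a pair with $p_m<1$, and so of span at least $(x_w-1)/2$. By~\eqref{eq:span} and~\eqref{eq:spantail}, a subsequence of $\pi_n$ therefore converges to a measure $\pi$ with the stated marginals. Define $G$ as the conditional distribution function, and define $H$ by~\eqref{eq:FG}. Tameness makes $H$ finite and continuous.

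\emph{The density.} Let $B$ be a bounded union of dyadic cells, and let $m$ have height $z_n+y$. By (T2), the women who have already proposed to $m$ account for only $o(1)$ of any hazard. So by (D), uniformly for bounded $y$,
\[\Gamma_m(B+z_n)\to\Gamma_y(B):=\gamma\int_B\one\{u<x,\ v<y\}\,G(x,v)\,du\,dx\,dv.\]
Apply (T4) on short subintervals of a dyadic interval $J$. It shows that the number of men in $J+z_n$ with no proposal in $B+z_n$, divided by $N$, tends to $\int_Je^{-\Gamma_y(B)}dy$.

Let $B'$ be a dyadic box whose $u$-coordinates are at most $u_1$, and let $B\subseteq\{u>u_1\}$. A man who holds a proposal in $B'$ has received none in $B$, but has received one in $B\cup B'$. So the $\pi$-mass of the interior of $J\times B'$ is at most
\[\int_J\big(e^{-\Gamma_y(B)}-e^{-\Gamma_y(B\cup B')}\big)dy\le\int_Je^{-\Gamma_y(B)}\,\Gamma_y(B')\,dy.\]
Let $B$ increase to $\{u>u_1\}$, so that $\Gamma_y(B)\to H(u_1,y)$. Covering by small boxes shows that $\pi$ is dominated by the measure with density $\gamma e^{-H(u,y)}G(x,v)\one\{u<x,v<y\}$.

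The $y$-marginal of this measure has density $\int e^{-H}(-H_u)\,du\le1$. That of $\pi$ has density $1$, so the two measures are equal, and $F=e^{-H}$ is the distribution function of $u$ given $y$. Taking the $(x,v)$-marginal gives $G_v=-GK_v$, with $G(x,\infty)=1$. Hence $G=e^{-K}$.

\emph{Translation invariance.} We first note that
\begin{equation}\label{eq:tails}
F(u,y)=\one\{u>y\}+O(e^{-c|u-y|^3}),\qquad G(x,v)=\one\{v>x\}+O(e^{-c|x-v|^3}).
\end{equation}
For $u<y$, tameness gives the bound on $F$ after averaging $y$ over a unit interval. It holds pointwise because $e^{-H}$ is monotone in $y$. The bound on $G$ for $v<x$ is obtained in the same way. The other cases follow from $1-F\le H$ and $1-G\le K$.

The functions $H$ and $K$ are continuously differentiable, with
\[-H_u=\gamma\iint_{x>u,\ v<y}G(x,v)\,dx\,dv,\qquad H_y=\gamma\int_{x>u}(x-u)\,G(x,y)\,dx,\]
and symmetric formulas for $-K_v$ and $K_x$. Let $\xi=H_y/(-H_u)$ and $\eta=(-K_v)/K_x$. We must show that $\xi=\eta=1$. By~\eqref{eq:tails}, both $-H_u$ and $H_y$ equal $\gamma t^2/2+O(t)$ as $t=y-u\to\infty$. So, given $\eps>0$, there is an $R$ such that $|\xi-1|\le\eps$ when $y-u\ge R$, and likewise $|\eta-1|\le\eps$ when $x-v\ge R$.

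Next we differentiate~\eqref{eq:FG} under the integral, which~\eqref{eq:tails} permits:
\[-H_u=\gamma\iint a\,(GK_x)(u+a,y-b)\,da\,db,\qquad H_y=\gamma\iint a\,(GK_x\eta)(u+a,y-b)\,da\,db.\]
Thus $\xi(u,y)$ is a weighted average of $\eta$ over the quadrant $\{x>u,\ v<y\}$. If $y-u\le-R$, the whole quadrant lies in $\{x-v\ge R\}$, and so $|\xi-1|\le\eps$.

By~\eqref{eq:FG}, on any strip of bounded width about the diagonal, $F$, $G$ and the four derivatives are bounded away from $0$ and $\infty$ in absolute value. So for $|y-u|\le R$, the function $\xi$ is bounded, and the region $\{x-v\ge R\}$ carries at least a fixed fraction $\delta>0$ of the weight. The symmetric statements hold for $\eta$. Therefore $\omega=\max\{\sup|\xi-1|,\sup|\eta-1|\}$ is finite and satisfies
\[\omega\le\max\{\eps,\ (1-\delta)\omega+\delta\eps\}.\]
This gives $\omega\le\eps$. As $\eps$ was arbitrary, $H_u+H_y=0$ and $K_x+K_v=0$.
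\end{proof}

\section{Unique Stable Partners}\label{sec:unique}

Consider a typical state of Stage 2 in which a non-exceptional woman of height $x$ and level $v$ is about to take a step. If her level passes $x-n^{1/4}$, the state becomes atypical; we then abort the run and say that the step frees nobody.

Call a man \emph{fresh} if she has not yet tried him. By (T2), all but $Nn^{-1/20}$ of the men within height $\ln n$ of her are fresh. Given the state, the fresh men act independently. By (D) and tameness, a fresh man $m$ accepts her at level $v'<v$ at rate
\begin{equation}\label{eq:rate}
\rho_m(v')=\big(\gamma(x/T)+o(1)\big)\,N^{-1}(x-p_m)_+\,\one\{v'<y_m\}.
\end{equation}
Let $\rho=\sum_m\rho_m$, summed over the fresh men.

\begin{claim}\label{clm:step}
\begin{enumerate}
\item[(i)] $\rho(v')\le C(1+(x-v')_+)^2$, and the integral of $\rho$ over the levels above $x$ is at most $C$.
\item[(ii)] If $x\ge3$, then $\rho(v')\ge c$ for $v'\le x-3$.
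\item[(iii)] Man $m$ accepts her with probability at most $\frac CN(1+x-p_m)(1+(y_m-x)_+)\one\{p_m<x\}$.
\end{enumerate}
\end{claim}

\begin{proof}
Part (i) follows from tameness, since $x-p_m\le x-y_m+X_m$.

For (ii), (C) gives $N(1-o(1))$ men above height $x-2$ with $p_m\le x-1$. Their heights are at most $x+t_{\max}$, so all but $o(N)$ of them are fresh.

For (iii), the probability that $m$ accepts at a level above $x-3$ is at most $\frac CN(x-p_m)_+(y_m-x+3)_+$. The probability that he accepts at a lower level is at most the supremum of $\rho_m/\rho$ over such levels. If $x\ge3$, this is bounded using (ii). If $x<3$, these levels are negative. The men outnumber the women by $N(1-o(1))$, and an unmatched man other than $m^\circ$ has threshold $1$ and height at most $t_{\max}+1$. So at least $N/2$ fresh men are unmatched with threshold $1$. Each of them has rate at least $c\rho_m$, and so $\rho_m/\rho\le C/N$.
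\end{proof}

\begin{claim}\label{clm:ends}
For each constant $D$ there is a $c_D>0$ such that the following holds for large $n$. If $x\le D$, the step frees nobody with probability at least $c_D$. If $x\ge T-D$, it frees no woman above height $T-D$ with probability at least $c_D$.
\end{claim}

\begin{proof}
By Claim~\ref{clm:step}(i), she gets down to level $x-D-3$, if she is not already there, with probability bounded away from $0$. Consider the lower levels.

Suppose $x\le D$, so that these levels are negative. As in the previous proof, the unmatched men have total rate at least $c(x-1)$. Only $O_D(N)$ men have $p_m<x$, and each has rate at most $C(x-1)/N$. So the unmatched men have a constant share of the rate.

Suppose $x\ge T-D$. By (C), at least $N(D+2-o(1))$ men above height $x-D-3$ have $p_m\le x-1$. At most $N(D+o(1))$ of them hold a woman above height $T-D$, and all but $o(N)$ are fresh. So the men who hold no such woman have total rate at least $c$. A man who holds such a woman has $x-p_m\le D+2S$. By~\eqref{eq:spantail}, these men have total rate $O_D(1)$.
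\end{proof}

We now show that away from the two ends the chain drifts downward. The quantity that decreases on average is the free woman's height plus her level. The potential below is its exponential, with a penalty when height and level are far apart. For a large constant $R$, put $\tau=R^{-7}$ and
\[\Psi(x,v)=\begin{cases}e^{\tau(x+v_+)}&\text{if }|x-v_+|\le R,\\ Ae^{2\tau x}&\text{otherwise,}\end{cases}\]
where $A\ge e$ is another constant. Note that $e^{2\tau x-1}\le\Psi\le Ae^{2\tau x}$. Let $\Psi'$ be the potential of the woman freed by the step, or $0$ if there is none.

\begin{claim}\label{clm:drift}
There are constants $R,A,D,k$ such that, for large $n$ and every $k$-typical state, $\E\Psi'\le\frac12Ae^{2\tau x}$. If moreover $D\le x\le T-D$, then $\E\Psi'\le(1-\frac12R^{-10})\Psi$.
\end{claim}

\begin{proof}
The constants $c,C,C_1$ in this proof do not depend on $R$. Let the dissolved pair have coordinates $(u,y,x',q')$ and span $S$. We sum Claim~\ref{clm:step}(iii) over the pairs, using~\eqref{eq:span} and~\eqref{eq:spantail}. A pair with $y=x-j\le x$ contributes at most $\frac CN(1+j)e^{-2\tau j}(1+S)e^S$ to $\E e^{2\tau(x'-x)}$. A pair with $y>x$ contributes only if $S\ge y-x$, and then at most $\frac CN(1+S)^2e^S$. Hence
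\begin{equation}\label{eq:moment}
\E\big[e^{2\tau(x'-x)};\ S\ge t\big]\le C_1\tau^{-2}e^{-ct^3}\qquad(t\ge0),
\end{equation}
where $C_1\ge1$. Set $A=12C_1\tau^{-2}$. If $S<R$ then $|x'-q'_+|<R$, and so $\Psi'\le e\cdot e^{2\tau x'}$. Applying~\eqref{eq:moment} with $t=0$ and with $t=R$ gives the first assertion, for large $R$. This also proves the second assertion when $|x-v_+|>R$.

Now let $|x-v_+|\le R$ and $x\ge D>R$, so that $v>0$. Put $\Delta=x'+q'_+-x-v$. If $S<R$ then $\Delta\le4R$, by~\eqref{eq:span} and $u<x$. Therefore
\[\E\Psi'/\Psi\le\E e^{\tau\min\{\Delta,4R\}}+eAC_1\tau^{-2}e^{-cR^3},\]
where a step that frees nobody contributes $0$. The last term is at most $\frac12R^{-10}$ for large $R$. So it suffices to find $D$ and $k$ for which the expectation on the right is at most $1-R^{-10}$ for all large $n$.

If there are none, there is a sequence of counterexamples to which Lemma~\ref{lem:limit} applies, with $z_n=\lfloor x\rfloor$. We may assume that $x-z_n$ and $v-z_n$ converge, and we keep the names $x,v$ for their limits. By~\eqref{eq:rate} and~\eqref{eq:spantail}, the step converges in distribution to the following limit step. The woman descends from $v$, and is accepted at level $v'$ at rate $\gamma\int(x-u)_+\one\{y>v'\}\,d\pi$. The dissolved pair is then drawn from $\pi$ with weight $(x-u)_+\one\{y>v'\}$. The bounds of Claim~\ref{clm:step} pass to the limit, and (ii) shows that no probability is lost. We estimate two moments of $\Delta$ for this limit step.

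Given $(u,y)$, the pair $(a,b)=(x'-u,\ y-q')$ has density proportional to $G(u+a,y-b)$ on the positive quadrant. By translation invariance this depends only on $a+b$. So $a$ and $b$ have equal means, and $\E[x'+q'\mid u,y]=u+y$.

Given $v'$, now let $(a,b)=(x-u,\ y-v')$. The $(u,y)$-marginal of $\pi$ has a density depending only on $y-u$. So $(a,b)$ has a density of the form $a\cdot g(a+b)$ on the positive quadrant. Hence $\E a=2\E b$, and $\E[u+y\mid v']\le x+v'$.

Together these give $\E\Delta\le-\E(v-v')$. The rate is at most $CR^2$ on $[v-1,v]$, and so $\E\Delta\le-cR^{-2}$.

For the second moment, $|\Delta|\le R+2|x-y|+2S$. By Claim~\ref{clm:step}(ii), the woman passes level $x-j$ with probability at most $e^{-c(j-R-3)_+}$. Combining this with Claim~\ref{clm:step}(iii) and~\eqref{eq:spantail},
\[\E\Delta^2\le C\sum_{j\ge0}(1+j)(R+j)^2e^{-c(j-R-3)_+}\le CR^4.\]
Since $e^t\le1+t+t^2$ for $t\le1$, the limit step satisfies
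\[\E e^{\tau\min\{\Delta,4R\}}\le1-cR^{-9}+CR^{-10}\le1-2R^{-10}\]
for large $R$. The integrand is bounded and continuous, so this contradicts the choice of the sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}(i)]
Fix the constants of Claim~\ref{clm:drift}; from now on $c$ and $C$ may depend on them. Stop Stage 2 at the first state that is not $k$-typical. Give each free woman the potential
\[\Phi=\min\{\Psi,\overline\Psi\}+A_1,\qquad\text{where }\overline\Psi=e^{2\tau(T-D)-1}\]
and $A_1$ is a large constant. Let $\Phi'$ be the potential of the woman freed by a step, or $0$ if there is none. We claim that every step by a non-exceptional woman satisfies
\begin{equation}\label{eq:decrease}
\E\Phi'\le\Phi-ce^{2\tau x}.
\end{equation}

\noindent\textbf{Case 1:} $x<D$. By Claims~\ref{clm:ends} and~\ref{clm:drift}, $\E\Phi'\le(1-c_D)A_1+Ae^{2\tau D}$. This gives~\eqref{eq:decrease} if $A_1$ is large enough.

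\noindent\textbf{Case 2:} $x\ge D$ and $\Psi<\overline\Psi$. Then $x<T-D$, and Claim~\ref{clm:drift} applies.

\noindent\textbf{Case 3:} $\Psi\ge\overline\Psi$. Let $D'=D+(1+\ln 2A)/(2\tau)$. Then $x\ge T-D'$, while any woman of height at most $T-D'$ has $\Psi\le\overline\Psi/2$. By Claim~\ref{clm:ends}, $\E\Phi'\le\Phi-c_{D'}\overline\Psi/2$. Finally, $\overline\Psi\ge ce^{2\tau x}$.

\smallskip
Condition on a tame outcome of Stage 1 with $p^\circ>2$. Let the pair containing $m^\circ$ have heights $y^\circ,x^\circ$ and span $S^\circ$. His partner has potential at most $Ce^{2\tau x^\circ}$. Every other dismissed woman comes from a pair with $y\le1+S$ and $x\le1+2S$, so by~\eqref{eq:spantail} their total potential is at most $CN$.

A step by an exceptional woman can only free a woman of height at most $2+2t_{\max}$, whose potential is $n^{o(1)}$. By (T3), such steps add at most $N$ to the total. Summing~\eqref{eq:decrease} over the remaining steps, whose heights we denote by $x_1,x_2,\dots$, gives
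\[\E\sum_je^{2\tau x_j}\le C\big(e^{2\tau x^\circ}+N\big).\]

As $p^\circ>2$, man $m^\circ$ accepts no exceptional woman. By Claim~\ref{clm:step}(iii), he accepts the woman in step $j$ with conditional probability at most $\frac CN(1+S^\circ)e^{2\tau(x_j-p^\circ)}$. Recall that $x^\circ-p^\circ\le2S^\circ$ and $p^\circ\ge y^\circ-S^\circ$. So the probability that he accepts someone in the stopped run is at most
\[\frac CN(1+S^\circ)\,e^{S^\circ}\big(1+Ne^{-2\tau y^\circ}\big).\]
Sum this over the men $m^\circ$ with heights in $[y,y+1]$. By~\eqref{eq:spantail}, the sum is at most $C(1+Ne^{-2\tau y})$. By tameness, at most $CNe^{-cy}$ men in this interval have $p^\circ\le2$. By Lemma~\ref{lem:typical}, atypical states contribute $o(1)$ in total.

Lemma~\ref{lem:reduce} now shows that, in expectation, all but $C(1+Ne^{-cy})$ of these men have their Stage 1 partner as their only stable partner. The bound for the women follows by symmetry.
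\end{proof}

\section{Lower Bounds}\label{sec:lower}

\subsection{Large Losses and the Bottom of the Market}

Write $\Gamma_m(z)$ for the accumulated hazard of proposals to $m$ with value at least $z$.

\begin{lemma}\label{lem:hazard}
W.h.p., at the end of woman-proposing DA in the original market:
\begin{enumerate}
\item[(i)] $\sum_w\min\{(-q_w)_+,T\}\le CT\ln n$;
\item[(ii)] for every man $m$ and every $z\ge y_m-\ln n$,
\[\Gamma_m(z)\le\frac{\gamma(r_m)+o(1)}N\sum_w(x_w-z)_+\big(y_m-(q_w)_+\big)_++o(1).\]
\end{enumerate}
\end{lemma}

\begin{proof}
The run ends at the moment the last man receives his first proposal. Apply Lemma~\ref{lem:key} to each man, with $\kappa=1$ and all proposals satisfying. It shows that w.h.p.\ this last man $m$ has $\sum_w\phi_m(q_w)\le C\ln n$. By (D), $\phi_m(q)\ge c\min\{(-q)_+,T\}/T$. This proves (i).

By Lemma~\ref{lem:tame} we may assume that the outcome is tame. Only women with $z<x_w\le y_m+t_{\max}$ contribute to $\Gamma_m(z)$. By (D), their descents above level $0$ contribute at most the main term in (ii).

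A woman who descends below level $0$ has $x_w\le t_{\max}$. If she contributes, then $y_m\le2\ln n$, and her proposal has value at least $z$ with probability $O(\ln n/T)$. If $|q_w|\le cT$, her hazard of proposing to $m$ below level $0$ is at most $C|q_w|/T$. By (i), these hazards sum to $O(\ln n)$, and only $O(\ln n)$ women have lower levels. The hazard a pair accumulates before its proposal is a standard exponential variable, so w.h.p.\ it is at most $3\ln n$ for all pairs. Hence the negative levels contribute $O(\ln^3n/T)=o(1)$.
\end{proof}

\begin{lemma}\label{lem:second}
Let $M'$ be a set of men with values $z_m$, and let $h$ satisfy $|M'|e^{-h}\to\infty$. Suppose that w.h.p.\ the run ends with $\Gamma_m(z_m)<h$ for all $m\in M'$. Then w.h.p.\ at least $\frac12|M'|e^{-h}$ of these men end with $p_m<z_m$.
\end{lemma}

\begin{proof}
Stop each martingale~\eqref{eq:Z} when its hazard reaches $h$. The stopped martingales are orthogonal, have mean $1$, and lie in $[0,e^h]$. So their sum has variance at most $|M'|e^h=o(|M'|^2)$, and w.h.p.\ it is at least $|M'|/2$. W.h.p.\ none of them is stopped. Then each nonzero term is at most $e^h$ and belongs to a man with $p_m<z_m$.
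\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:sharp}]
Let $t=at_0+1$, with $t_0$ as in Section~\ref{sec:loss}. Substitute $(q_w)_+\ge x_w-Y_w$ in Lemma~\ref{lem:hazard}(ii). By tameness, w.h.p.\ every man has
\[\Gamma_m(y_m-t)\le(\gamma+o(1))\,I(t,y_m)+O(t^2),\]
and $t^2=o(\ln n)$. We apply Lemma~\ref{lem:second} with $z_m=y_m-t$ and a small constant $\eps>0$. If $a<1$, take the men above height $T/2$ and $h=(1-\eps)\ln n$. If $\psi(a,b)<\frac23$, take the men with heights in $[bt_0+1,bt_0+2]$ and $h=(\frac23-\eps)\ln n$. In both cases, w.h.p.\ one of these men has loss exceeding $aL^*$ in the woman-optimal matching.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}(iii)]
By Lemma~\ref{lem:hazard}(ii) and tameness, w.h.p.\ every man of height at most $1$ has $\Gamma_m(-1)<C$. By Lemma~\ref{lem:second}, w.h.p.\ at least $cN$ of them have value below $-1$ in the woman-optimal matching. By Lemma~\ref{lem:hazard}(i) with the sexes exchanged, only $O(T\ln n)=o(N)$ men have value below $-1$ in the man-optimal matching.
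\end{proof}

\subsection{Swaps Away from the Bottom}

\begin{proof}[Proof of Theorem~\ref{thm:unique}(ii)]
Let $s=rT\ge\ln n$, and consider the agents with heights in $[s,s+1]$. Call a pair of them \emph{short} if both of its values lie in $[s-1,s]$. Pairs are short independently, each with probability $\Theta(1/N)$.

Fix four such agents $m,m',w,w'$. With probability at least $cN^{-4}$, all four of their pairs are short and, within these pairs, $m$ prefers $w$, $w$ prefers $m'$, $m'$ prefers $w'$, and $w'$ prefers $m$.

The woman-optimal matching of the other agents is independent of all scores involving these four, and it is tame with probability at least $\frac12$. Suppose it is tame. Say that an outside woman $w''$ \emph{threatens} $m$ if $u_{mw''}>s-1$ and $v_{mw''}>q_{w''}$. These events are independent, and each has probability $o(1)$. Their probabilities sum to at most
\[\frac CN\sum_{w''}(x_{w''}-s+1)_+(y_m-q_{w''})_+\le C.\]
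The same holds for each of the other three agents. So with probability at least $c$, none of the four is threatened. In that case both ways of pairing them extend the outside matching to a stable matching.

There are $\Theta(N^4)$ quadruples, so the expected number for which all this happens is at least $c$. This number is at most the number of $4$-cycles of short pairs. The latter has second moment $O(1)$, since a union of two cycles has at least as many edges as vertices. By the Cauchy--Schwarz inequality, some quadruple succeeds with probability at least $c$.
\end{proof}

\section{Discussion and Open Problems}\label{sec:disc}

In the smooth model, the choice of stable matching affects few agents, and almost all of them are at the very bottom of the market. Theorem~\ref{thm:unique} has the correct order both there and in the bulk. We have not determined the leading constants in these counts, nor the behavior on the boundary of the region in Theorem~\ref{thm:sharp}.

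The main open problem is the conjecture of~\cite{AC} for utilities that are not smooth. Theorem~\ref{thm:tail} still applies to them. However, the proof of Lemma~\ref{lem:limit} uses the fact that the market looks the same at all nearby heights, and this can fail if the derivatives oscillate on arbitrarily small scales. We do not know whether near uniqueness then survives. It would also be useful to extend the drift argument to many-to-one markets.

\appendix
\section{Missing Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:typical}]
Let $\mathcal M$ be the modified market in which $m^\circ$ and the women of height at most $1$ are deleted, and the men have reservation value $1$. By Observation~\ref{obs:DA}, throughout both stages each woman's level is at least her value in the woman-optimal matching of $\mathcal M$. In Stage 2 each man's threshold is at least its final value in Stage 1. So (T1) follows from Lemma~\ref{lem:tame}.

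For the first part of (T2), tameness covers the women above height $t_{\max}$. Let $w$ be a lower, non-exceptional woman. Apply Lemma~\ref{lem:key} to man-proposing DA in $\mathcal M$, with $z_w=-n^{1/4}/2$ and $\kappa=1$. At least $N/2$ men finish unmatched, at level $1$. Each contributes at least $c(n^{1/4}/T)(n^{-1/5}/T)$ to $\Lambda$. So some stable matching of $\mathcal M$ gives $w$ a value below $z_w$ with probability at most $\exp(-cn^{1/20})$. As $z_w\ge x_w-n^{1/4}$, this suffices.

Given this, every close proposal has $v_{mw}\ge y_m-2n^{1/4}$. Pairs satisfy this inequality independently, with probability $O(n^{-1/12})$. Each agent has $O(N\ln n)$ agents within height $\ln n$, so a Chernoff bound gives the second part of (T2).

For (T3), there are $O(Nn^{-1/6}\ln n)$ exceptional women. In Stage 2, a man who accepts one of them has $u_{mw}>1$ and, by tameness, $y_m\le t_{\max}+2$. The expected number of such pairs is
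\[O\big(Nn^{-1/6}\ln n\cdot Nt_{\max}\cdot n^{-1/5}/T\big)=Nn^{-1/30+o(1)}.\]
A Chernoff bound again applies.

For (T4), (D) gives $\Gamma_m(B+z)=O_k(1)$ at all times. So each sum is a martingale with jumps $O_k(1)$ and predictable quadratic variation $O_k(N)$. By Bernstein's inequality for martingales, it ever exceeds $N^{3/4}$ in absolute value with probability $\exp(-\Omega_k(N^{1/2}))$. There are $O_k(T)$ choices of $(z,J,B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
By symmetry it suffices to consider the men. The proof of Theorem~\ref{thm:unique}(i) shows that, in expectation, all but $O(N)$ of them have their Stage 1 partner in every stable matching. By Lemma~\ref{lem:typical}, the outcome of Stage 1 is w.h.p.\ $k_n$-typical, for some $k_n\to\infty$. So it suffices to identify $F$ in every limit that Lemma~\ref{lem:limit} yields from such outcomes.

The measure $\pi$ is invariant under shifts. Draw a pair from it with $y\in[0,1]$, and let $X=y-u$ and $Y=x-v$. The form of the density shows that $x-u$ and $y-v$ have the same distribution. Hence $\E Y-\E X=2\E(x-y)$.

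By invariance, $\E(x-y)$ is the mass of the pairs with $y<0<x$ minus the mass of those with $x<0<y$. This difference is zero: the numbers of men and women above height $z_n$ differ by $o(N)$, and all but $o(N)$ of them are matched. So $\E X=\E Y$.

Multiply $X$ and $Y$ by $(\gamma/6)^{1/3}$. Then $X$ describes the men's losses divided by $\ell_n$. Let $f$ and $g$ be the tails of $X$ and $Y$. Equations~\eqref{eq:FG} become
\[f(t)=\exp\big(-\E(t+Y)_+^3\big),\qquad g(t)=\exp\big(-\E(t+X)_+^3\big).\]
If $f=g$, this is~\eqref{eq:MP}. We prove $f=g$ by the sliding argument of~\cite{Sal}.

For $s>0$, let $d_s(t)=g(t)-f(t+s)$, which increases with $s$. Then
\[\ln\frac{g(t-s)}{f(t)}=\E(t+Y)_+^3-\E(t+X-s)_+^3=3\int_{-t}^\infty(t+t')^2\,d_s(t')\,dt'.\]
The left side has the sign of $d_s(t-s)$. Since $\E X=\E Y$, the middle expression is $3st^2+O(t)$ as $t\to\infty$. So $d_s$ is positive near $+\infty$, and the right side then shows that it is positive near $-\infty$. Thus each $d_s$ is positive outside a compact set, and $d_s>0$ everywhere for large $s$.

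Let $s^*$ be the infimum of the $s>0$ with $d_s\ge0$, and suppose $s^*>0$. The identity shows that $d_{s^*}>0$ everywhere. As $d_{s^*/2}>0$ outside a compact set, continuity gives $d_s\ge0$ for some $s<s^*$, a contradiction. So $s^*=0$ and $f\le g$. Since $\E X=\E Y$, we conclude that $f=g$.
\end{proof}

\end{document}
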